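\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\asq}{\mathit{ASq}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\md}{\operatorname{mid}}
\newcommand{\st}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}

\title{Permutations with many internal points are typically hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A point of a permutation is internal if it is not a maximum or a minimum in either reading direction. Borga, Duchi and Slivken counted asymptotically the permutations with $n$ records and $k=o(\sqrt n)$ internal points, and found their permuton limit for $k=o(n)$. We remove both restrictions. We count these permutations exactly, by a system of three polynomial recurrences, and we deduce a single asymptotic formula that holds uniformly for all $n$ and $k$ as $n+k\to\infty$. We also find the permuton limit in every regime with $k\to\infty$. When $k$ and $n$ are comparable, it has constant density on a region bounded by four arcs of hyperbolas, and its remaining mass lies on these arcs. The recurrences also settle a conjecture on the generating function for fixed $k$.
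\end{abstract}

\maketitle

\section{Introduction}

An entry of a permutation $\sigma$ is a \emph{record} if it is a left-to-right or right-to-left maximum or minimum, and it is \emph{internal} otherwise. Let $\rec(\sigma)$ be the number of entries that are records, each counted once. We write $\asq(n,k)$ for the set of permutations with $n$ records and $k$ internal points. Their size is always denoted by $N=n+k$. An internal point needs four records around it, so $n\ge4$ as soon as $N\geq 4$.

The elements of $\asq(n,0)$ are the square permutations. They were enumerated by Mansour and Severini \cite{MS} (see also \cite{DP}), and Borga and Slivken \cite{BS} showed that they converge to a random rectangle. Disanto, Duchi, Rinaldi and Schaeffer \cite{DDRS} proved that the generating function for fixed $k$ is algebraic, and computed it for $k\le3$. The work closest to ours is that of Borga, Duchi and Slivken \cite{BDS}, whose main theorem states that
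\begin{equation}\label{eq:bds}
|\asq(n,k)|\sim\frac{k!\,2^{k+1}n^{2k+1}4^{n-3}}{(2k+1)!}\qquad\text{for }k=o(\sqrt n).
\end{equation}
For $k=o(n)$ they obtain this up to a factor $e^{o(k)}$. They also show that a uniform element of $\asq(n,k)$ converges to a random rectangle when $k$ is fixed, and to the square with corners at the midpoints of the sides of $[0,1]^2$ when $k\to\infty$ and $k=o(n)$. They ask what happens when $k$ is of order $n$ or larger. A conjecture for the limit shape in the linear regime is presented in \cite[Chapter 5]{B}; we do not use it, and we have not compared its formulation with ours.

Related results are known for other models. Bouvel, Nicaud and Pivoteau \cite{BNP} found the permuton limit of permutations biased by their left-to-right maxima alone. Gnedin \cite{G} studied a bias by left-to-right maxima and minima. Marckert and Morin \cite{MM} conditioned random points in a triangle on the number of vertices of their convex chain, and obtained a hyperbolic limit shape.

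\bigskip

Our main result gives the asymptotics of $|\asq(n,k)|$ with no assumption relating $n$ and $k$. Let $\st Lj$ be the unsigned Stirling numbers of the first kind, so that $(t)_L:=t(t+1)\cdots(t+L-1)=\sum_j\st Lj t^j$. Set
\[
\Psi(\theta)=\frac{\Gamma(1+\theta)^4\,\Gamma(1+4\theta)}{\Gamma(1+2\theta)^4},
\qquad
\gamma_k=\frac{\sqrt{k+1}\;k!}{\Gamma(k+3/2)} .
\]
We have $\Psi(0)=1$, $\Psi(\theta)\sim\sqrt{\pi\theta/2}$ as $\theta\to\infty$, and $\gamma_k\to1$ as $k\to\infty$.

\begin{theorem}\label{thm:main}
As $N\to\infty$, uniformly over all $n\ge4$ and $k\ge0$ with $n+k=N$,
\[
|\asq(n,k)|\sim 4^{n-2}\st{N-3}{n-3}\,\Psi(\rho)\,\gamma_k,
\qquad\text{where}\quad
\rho=\frac14\st{N-3}{n-4}\bigg/\st{N-3}{n-3}.
\]
\end{theorem}

Away from the two ends of the range, the formula becomes elementary. For $\alpha\in[0,1]$, let $s(\alpha)\in[0,\infty]$ be the unique solution of $s\log(1+1/s)=\alpha$.

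\begin{corollary}\label{cor:explicit}
Suppose that $k\to\infty$ and $n/\log N\to\infty$. With $s=s(n/N)$ and $v=\frac nN-\frac s{1+s}$,
\[
|\asq(n,k)|\sim\frac{s^4}{64\,(1+s)^{7/2}\sqrt v}\,\Big(\frac4s\Big)^{n}(1+s)^N\Big(\frac Ne\Big)^{k}.
\]
Moreover, for any $k=o(n)$, the ratio of the two sides of \eqref{eq:bds} is $\exp\big(\frac{4k^2}{3n}+O(k^3/n^2)+o(1)\big)$.
\end{corollary}

The proof in \cite{BDS} inserts internal points into a typical square permutation. We start instead from an exact enumeration.

\begin{theorem}\label{thm:exact}
Define polynomials in $\theta$ by $X_0=Y_0=1$, $Z_1=3\theta$, and
\begin{align}
X_{m+1}&=(m+1)X_m+(\theta-1)\sum_{i=0}^mX_iX_{m-i}&&(m\ge0),\label{eq:X}\\
Y_{m+1}&=(m+2\theta)Y_m+(\theta-1)\sum_{i=1}^mY_iX_{m-i}&&(m\ge0),\label{eq:Y}\\
Z_{m+1}&=(m+4\theta-1)Z_m+(\theta-1)\sum_{i=1}^{m-1}Y_iY_{m-i}&&(m\ge1).\label{eq:Z}
\end{align}
Then $\sum_{n+k=N}|\asq(n,k)|\,\theta^n=2\theta^2Z_{N-2}$ for all $N\ge3$.
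\end{theorem}

For $N=5,6,7$ this gives $104\theta^5+16\theta^4$, $464\theta^6+224\theta^5+32\theta^4$ and $2088\theta^7+2088\theta^6+768\theta^5+96\theta^4$. The next statement was known for $k\le3$ \cite{DDRS}. For general $k$, both the formula and the value of $P^{(k)}(2)$ are recorded as conjectures in \cite[Section 2]{BDS}.

\begin{corollary}\label{cor:gf}
Let $U=(1-\sqrt{1-4t})/(2t)$. For every $k\ge1$ there is a polynomial $P^{(k)}$ with $P^{(k)}(2)=2^{4k-1}k!$ such that
\[
\sum_{n}|\asq(n,k)|\,t^n=\frac{8(U-1)^4U^{k-3}}{(2-U)^{4k+4}}\,P^{(k)}(U).
\]
\end{corollary}

We turn to limit shapes. A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. The permuton $\mu_\sigma$ spreads mass $1/N$ uniformly on each occupied cell of the rescaled diagram of $\sigma$. For $\lambda\in[0,1]$, put
\[
H_\lambda(x,y)=\lambda xy+\tfrac{1-\lambda}2\big(x+y-\tfrac12\big),
\]
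and let $\nu_\lambda$ be the permuton with distribution function
\begin{equation}\label{eq:nu}
\nu_\lambda([0,x]\times[0,y])=\min\big\{x,\;y,\;\max\{0,\;x+y-1,\;H_\lambda(x,y)\}\big\}.
\end{equation}
Thus $\nu_1$ is Lebesgue measure, and $\nu_0$ is the tilted square found in \cite{BDS}.

\begin{theorem}\label{thm:permuton}
Suppose that $k\to\infty$ and $n/N\to\alpha\in[0,1]$. If $\sigma$ is uniform in $\asq(n,k)$, then $\mu_\sigma$ converges in probability to $\nu_\lambda$, where $\lambda=1/(1+s(\alpha))$.
\end{theorem}

For $0<\alpha<1$ and $s=s(\alpha)$, the limit has constant density $\lambda$ on the region
\[
\big(2\min\{x,1-x\}+s\big)\big(2\min\{y,1-y\}+s\big)>s(1+s),
\]
and it has mass $\alpha$ on the four hyperbolic arcs bounding this region (see Section~\ref{sec:nu}). The transition anticipated in \cite{BDS} is therefore continuous, and it occupies the whole range where $k$ and $n$ are comparable. Every sequence of pairs $(n,k)$ with $N\to\infty$ has a subsequence covered either by Theorem~\ref{thm:permuton} or by the result of \cite{BDS} for fixed $k$ (of \cite{BS} for $k=0$).

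\subsection*{Further questions}
\begin{enumerate}
\item Our proof of Theorem~\ref{thm:exact} is partly algebraic. A bijective proof of Lemma~\ref{lem:pascal} would be of interest.
\item We give no rate of convergence in Theorem~\ref{thm:main}. Is there a complete uniform expansion?
\item We do not treat the $321$-avoiding variant of \cite{BDS} with growing $k$.
\end{enumerate}

\subsection*{Outline of the paper}
Theorem~\ref{thm:exact} and Corollary~\ref{cor:gf} are proved in Section~\ref{sec:gf}. In Section~\ref{sec:est} we bound and sum the quadratic terms of \eqref{eq:Z}. Section~\ref{sec:enum} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}, and Section~\ref{sec:permuton} proves Theorem~\ref{thm:permuton}. Throughout, $u=\theta-1$, and $C,\delta$ denote positive constants that may change from line to line.

\section{Generating functions for all values of $k$}\label{sec:gf}

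\subsection{Cutting a permutation at its extreme values}

Let $p_a$ count the permutations of size $a$, with weight $\theta$ for each entry that is a left-to-right maximum or minimum. Choose the relative ranks of the entries from left to right. The first entry has weight $\theta$. For $t\geq1$, entry $t+1$ has two possible ranks of weight $\theta$ and $t-1$ of weight $1$. Hence $p_0=1$, $p_a=\theta(2\theta)_{a-1}$ for $a\ge1$, and
\begin{equation}\label{eq:p}
p_{a+1}=(a+2\theta-1)p_a-u\one_{a=0}.
\end{equation}

A \emph{shuffle} of type $(a,b,c)$ is a permutation $\tau$ of size $a+b+c$ whose first $a$ entries increase and whose last $c$ entries increase. Let $\md(\tau)$ be the number of the $b$ middle entries that are left-to-right maxima or right-to-left minima of $\tau$, each counted once. Let $K(a,b,c)$ be the sum of $\theta^{\md(\tau)}$ over these shuffles. A half-turn of the diagram shows that $K(a,b,c)=K(c,b,a)$. We set
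\begin{equation}\label{eq:defs}
X_m=K(0,m,0),\qquad Y_m=\sum_{a+b=m}p_aK(a,b,0),\qquad Z_m=\sum_{a+b+c=m}p_ap_cK(a,b,c),
\end{equation}
and we will see that these are the polynomials of Theorem~\ref{thm:exact}. They have nonnegative coefficients, and $X_m\le Y_m$ coefficientwise. The polynomials $X_m$ are classical: they appear in the continued fraction of Dumont and Kreweras \cite{DK}.

\begin{lemma}\label{lem:cut}
For $N\ge2$, the sum of $\theta^{\rec(\sigma)}$ over all permutations of size $N$ is $2\theta^2Z_{N-2}$.
\end{lemma}

\begin{proof}
Reversal preserves $\rec$, so we count the permutations in which $1$ precedes $N$ and multiply by $2$. The entries $1$ and $N$ are records. They cut $\sigma$ into a left, a middle and a right block, of lengths $a,b,c$. An entry of the left block is a record if and only if it is a left-to-right maximum or minimum of that block, and symmetrically for the right block. Deleting $1$ and $N$ and sorting the two outer blocks gives a shuffle $\tau$, and the middle block contains exactly $\md(\tau)$ records. Finally, $\sigma$ is encoded bijectively by $\tau$ and the patterns of the two outer blocks.
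\end{proof}

\subsection{A Pascal-type recurrence}

\begin{lemma}\label{lem:pascal}
Put $K=0$ when an argument is negative. For all $a,b,c\ge0$, not all zero,
\[
K(a,b,c)=K(a-1,b,c)+K(a,b,c-1)+bK(a,b-1,c)+u\sum_{i+j=b-1}K(a,i,0)K(0,j,c).
\]
\end{lemma}

\begin{proof}
We build a shuffle from left to right, in the spirit of the usual lattice path encodings of permutations. A \emph{hole} is an unused value smaller than the current maximum, and we mark holes by a variable $z$. The choices of the first $a$ entries have generating function $(1-z)^{-a}$.

Suppose that there are $h$ holes before a middle entry. This entry may exceed the current maximum. It then has weight $\theta$ and creates $j$ new holes, in one way for each $j\ge0$. Otherwise it fills a hole, and it is counted by $\md$ exactly when this hole is the lowest one. The second option has total weight $h+u$ if $h\ge1$. So a middle entry acts on power series in $z$ by the operator
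\[
Tf=f'+u\,\frac{f-f(0)}z+\frac{\theta f}{1-z}.
\]
The first $a+b$ entries extend to a shuffle of type $(a,b,c)$ if and only if they leave at most $c$ holes, and the extension is unique. Therefore
\[
K(a,b,c)=[z^c]\,(1-z)^{-1}\,T^b(1-z)^{-a}.
\]
Since $T(1-z)=0$, this formula also gives the conventional value $K(-1,b,c)=0$ when $(b,c)\neq(0,0)$.

A direct computation gives $T(zf)-zTf=f+uf(0)$. By telescoping,
\[
T^b(zf)-zT^bf=bT^{b-1}f+u\sum_{i+j=b-1}(T^if)(0)\;T^j1 .
\]
Take $f=(1-z)^{-a}$, so that $zf=(1-z)^{-a}-(1-z)^{-(a-1)}$. Divide by $1-z$ and extract the coefficient of $z^c$ to obtain the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The case $a=c=0$ of Lemma~\ref{lem:pascal} is \eqref{eq:X}. Next take $c=0$, multiply by $p_a$, sum over $a+b=m+1$, and use \eqref{eq:p}:
\[
Y_{m+1}=\sum_{a+b=m}\big(p_{a+1}+(b+1)p_a\big)K(a,b,0)+u\sum_{i=0}^mY_iX_{m-i}
=(m+2\theta)Y_m-uX_m+u\sum_{i=0}^mY_iX_{m-i}.
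\]
This is \eqref{eq:Y}. Multiplying instead by $p_ap_c$ and using the symmetry of $K$ gives
\begin{equation}\label{eq:Zfull}
Z_{m+1}=(m+4\theta-1)Z_m-2uY_m+u\sum_{i=0}^mY_iY_{m-i}\qquad(m\ge0).
\end{equation}
As $Z_0=1$, we obtain $Z_1=3\theta$ and \eqref{eq:Z}. Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\subsection{A fixed number of internal points}

\begin{proof}[Proof of Corollary~\ref{cor:gf}]
Put $\varepsilon=1/\theta$ and $\mathsf x=\sum_mX_m\varepsilon^mt^m=\sum_k\mathsf x_k(t)\varepsilon^k$. Define $\mathsf y$ and $\mathsf z$ in the same way. The series we want is $2t^{2-k}\mathsf z_k$. With $\Delta=t\,d/dt$, equations \eqref{eq:X}, \eqref{eq:Y} and \eqref{eq:Zfull} become
\begin{align*}
\mathsf x&=1+\varepsilon t(\Delta+1)\mathsf x+(1-\varepsilon)t\mathsf x^2,\\
\mathsf y&=1+2t\mathsf y+\varepsilon t\Delta\mathsf y+(1-\varepsilon)t(\mathsf y-1)\mathsf x,\\
\mathsf z&=1+4t\mathsf z+\varepsilon t(\Delta-1)\mathsf z+(1-\varepsilon)t(\mathsf y^2-2\mathsf y).
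\end{align*}
Let $\cR(p,q)=U^p(2-U)^{-q}\,\mathbb Q[U]$. We have $t=(U-1)/U^2$ and $\Delta=\frac{U(U-1)}{2-U}\frac d{dU}$. So $\Delta$ maps $\cR(p,q)$ into $\cR(p,q+2)$, and $\cR(p,0)$ into $\cR(p,1)$. Also
\[
1-2tU=\frac{2-U}U,\qquad 1-2t-tU=\frac{2-U}{U^2},\qquad 1-4t=\frac{(2-U)^2}{U^2}.
\]
At order $\varepsilon^0$ we find $\mathsf x_0=U$, $\mathsf y_0=U/(2-U)$ and $\mathsf z_0\in\cR(1,4)$. We claim that for $k\ge1$,
\[
\mathsf x_k\in\cR(1-k,3k-1),\qquad\mathsf y_k\in\cR(1-k,3k+1),\qquad\mathsf z_k\in\cR(1-k,4k+4).
\]
Indeed, extracting the coefficient of $\varepsilon^k$ and using the induction hypothesis gives, in this order,
\[
(1-2tU)\mathsf x_k\in\cR(-k,3k-2),\quad(1-2t-tU)\mathsf y_k\in\cR(-1-k,3k),\quad(1-4t)\mathsf z_k\in\cR(-1-k,4k+2).
\]
Hence $2t^{2-k}\mathsf z_k\in(U-1)^{2-k}\cR(k-3,4k+4)$. This series is $O(t^4)$, and $U-1\sim t$ as $t\to0$. So it lies in $(U-1)^4\cR(k-3,4k+4)$, as required.

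Finally, $2-U\sim2\sqrt{1-4t}$ as $t\to1/4$. Singularity analysis \cite[Chapter VI]{FS} shows that the coefficient of $t^n$ is $\big(2^{-3k-4}P^{(k)}(2)+o(1)\big)4^nn^{2k+1}/(2k+1)!$. Comparing with \eqref{eq:bds} for fixed $k$, which is also reproved in Section~\ref{sec:enum}, gives $P^{(k)}(2)=2^{4k-1}k!$.
\end{proof}

\section{Estimates for the quadratic terms}\label{sec:est}

Set $Q_m=\sum_{i=1}^{m-1}Y_iY_{m-i}$ and $r_m=Q_m/(4\theta)_m$. Iterating \eqref{eq:Z} gives
\begin{equation}\label{eq:duhamel}
\frac{Z_{L+1}}{(4\theta)_L}=3\theta+u\sum_{m=2}^Lr_m .
\end{equation}
We show that $r_m$ is summable, with bounds uniform in $\theta$, and we compute the sum.

Let $\beta_m=4^{-m}\binom{2m}m$ and $\kappa_m=\beta_m/(m+1)$. The standard convolution identities for Catalan numbers and central binomial coefficients read
\begin{equation}\label{eq:conv}
\sum_{i=0}^m\kappa_i\kappa_{m-i}=4\kappa_{m+1},\qquad
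\sum_{i=1}^m\beta_i\kappa_{m-i}=4\beta_{m+1}-2\beta_m,\qquad
\sum_{i=0}^m\beta_i\beta_{m-i}=1 .
\end{equation}
It follows that the leading terms of $X_m$, $Y_m$ and $Q_m$ (for $m\ge2$) are $\kappa_m(4\theta)^m$, $\beta_m(4\theta)^m$ and $(1-2\beta_m)(4\theta)^m$. For $\theta>0$ we also define
\[
v_i=\frac{4\theta i}{(4\theta+i)^2},\qquad V_m=\sum_{i=0}^{m-1}v_i .
\]

\begin{lemma}\label{lem:large}
If $\theta\ge1$, then $X_m\le Y_m\le(4\theta)_m$. If $\theta\ge256$, then, with an absolute constant $C$,
\[
r_m\le2e^{-V_m/128}\qquad\text{and}\qquad e^{-V_m/256}\le \frac C{1+m^2/\theta}.
\]
\end{lemma}

\begin{proof}
Let $\theta\geq1$. Define $d_0=4\theta$ and, for $m\ge1$,
\[
g_m=1-\frac{4\theta}{d_{m-1}},\qquad d_m=4\theta+m-\frac{ug_m}4 .
\]
The map $d\mapsto\frac u4(1-4\theta/d)$ has derivative in $[0,1/16]$ on $[4\theta,\infty)$. Since $d_1-d_0=1$, induction gives $15/16\le d_{m+1}-d_m\le1$ for all $m$. Put $D_m=d_0\cdots d_{m-1}$. Then $D_m\le(4\theta)_m$, $D_iD_{m-i}\le D_m$, and $D_{m-1}D_1=(1-g_m)D_m$.

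We claim that $X_m\le\kappa_mD_m$ and $Y_m\le\beta_mD_m$. These are equalities for $m=0,1$. For the induction step we use \eqref{eq:conv}, keeping the gain $1-g_m$ in the term $i=m-1$ of each sum. (For $m=1$ this term is absent from \eqref{eq:Y}, but $g_1=0$.) As $\kappa_1=1/4$, we get
\begin{align*}
X_{m+1}&\le D_m\big((m+1)\kappa_m+4u\kappa_{m+1}-\tfrac14ug_m\kappa_{m-1}\big),\\
Y_{m+1}&\le D_m\big((m+2)\beta_m+4u\beta_{m+1}-\tfrac14ug_m\beta_{m-1}\big).
\end{align*}
Both $\kappa_m$ and $\beta_m$ decrease, and
\[
\frac{(m+1)\kappa_m}{\kappa_{m+1}}=\frac{(m+2)\beta_m}{\beta_{m+1}}=\frac{2(m+1)(m+2)}{2m+1}\le m+4 .
\]
So the two brackets are at most $\kappa_{m+1}d_m$ and $\beta_{m+1}d_m$. This proves the claim, and with it the first assertion. By \eqref{eq:conv} we also get $Q_m\le D_m$.

Now let $\theta\ge256$. For $m\ge2$ we have $g_m\ge\frac{m}{4(4\theta+m)}$, and $u\geq\theta/2$. Hence $d_m\le(4\theta+m)(1-v_m/128)$. Since $v_0=0$ and $v_1\le1/4$, it follows that $r_m\le D_m/(4\theta)_m\le2e^{-V_m/128}$.

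Finally, $v_i\ge2\theta i/(16\theta^2+i^2)$, and this lower bound is unimodal in $i$ with maximum $1/4$. Comparison with an integral gives $V_m\ge\theta\log(1+m^2/(16\theta^2))-1$. The last assertion follows from Bernoulli's inequality $(1+x)^{\theta/256}\ge1+\theta x/256$.
\end{proof}

\begin{lemma}\label{lem:small}
Fix $\theta_0\ge1$. Uniformly for $0<\theta\le\theta_0$ and $m\ge3$,
\[
Q_m\le C\theta^3\,m!\,m^{3\theta-3}\qquad\text{and}\qquad r_m\le C\theta^2m^{-2}.
\]
\end{lemma}

\begin{proof}
We will use that $\sum_{1\le j\le m/2}j^A\binom mj^{-1}=O(1/m)$ for every fixed $A$. For $m\ge1$, equation \eqref{eq:Y} can be written as
\[
Y_{m+1}=(m+3\theta-1)Y_m+u\sum_{i=1}^{m-1}Y_iX_{m-i}.
\]
If $\theta\le1$, this gives $Y_m\le2\theta(3\theta)_{m-1}$. If $1\le\theta\le\theta_0$, then $Y_m/m!$ is nondecreasing, and $Y_j\le Cj!\,j^{4\theta_0}$ for $j\geq1$ by Lemma~\ref{lem:large}. Hence
\[
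\sum_{i=1}^{m-1}Y_iX_{m-i}\le2\sum_{1\le j\le m/2}Y_jY_{m-j}\le CY_m\sum_{1\le j\le m/2}j^{4\theta_0}\binom mj^{-1}\le \frac{CY_m}m,
\]
and so $Y_m\le C(3\theta)_{m-1}$. In both cases $Y_1=2\theta$ and $Y_m\le C\theta^2m!\,m^{3\theta-2}$ for $m\ge2$. For $m\geq3$ we deduce
\[
Q_m\le C\theta^3\,m!\,m^{3\theta-2}\sum_{1\le j\le m/2}j^{3\theta_0}\binom mj^{-1}\le C\theta^3\,m!\,m^{3\theta-3}.
\]
The bound on $r_m$ follows from $(4\theta)_m\ge\delta\theta\,m!\,m^{4\theta-1}$.
\end{proof}

\begin{lemma}\label{lem:sum}
For every $\theta>0$ we have $3\theta+u\sum_{m\ge2}r_m=2\theta\Psi(\theta)$.
\end{lemma}

\begin{proof}
For complex $\theta$ we have $|Q_m(\theta)|\le Q_m(|\theta|)$. By Lemma~\ref{lem:small}, $|r_m(\theta)|\le Cm^{3|\theta|-4\operatorname{Re}\theta-2}$ locally uniformly in the sector $3|\theta|<4\operatorname{Re}\theta$. Both sides of the identity are thus analytic in this sector, and we may assume that $1/2<\theta<1$. We compute the asymptotics of $Z_M$ directly.

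Let $a+b+c=M$, and let $\tau$ be the pattern of $M$ independent uniform variables on $[0,1]$. The statistic $\md$ does not depend on the order within the outer blocks, so $K(a,b,c)=\frac{M!}{a!\,c!}\E[\theta^{\md(\tau)}]$. Suppose that $a/M\to x>0$ and $c/M\to y>0$, with $x+y<1$. Call a variable \emph{high} if it exceeds $1/2$ and \emph{low} otherwise, and condition on which variables are high.

With probability tending to one, the left block contains a high variable and the right block a low one. In that case the left-to-right maxima in the middle block are those of the high subsequence, and the right-to-left minima are those of the low subsequence. These two sets are disjoint and conditionally independent. If the left and middle blocks contain $a'$ and $b'$ high variables, the maxima contribute the factor $\prod_{i=a'+1}^{a'+b'}(1+u/i)$, which tends in probability to $((1-y)/x)^u$. The minima are symmetric. As $\theta<1$, bounded convergence gives
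\[
\E[\theta^{\md(\tau)}]\longrightarrow\Big(\frac{(1-x)(1-y)}{xy}\Big)^u .
\]
Moreover $p_a/a!\sim\theta a^{2u}/\Gamma(2\theta)$, with $2u>-1$. By dominated convergence in \eqref{eq:defs},
\[
\frac{Z_M}{M!\,M^{4\theta-2}}\longrightarrow\frac{\theta^2}{\Gamma(2\theta)^2}\iint_{\substack{x,y>0\\x+y<1}}\big(x(1-x)y(1-y)\big)^u\,dx\,dy=\frac{\theta^2\,\Gamma(\theta)^4}{2\,\Gamma(2\theta)^4}.
\]
Here the integral is half the integral over the unit square. Since $(4\theta)_{M-1}\sim M!\,M^{4\theta-2}/\Gamma(4\theta)$, the left side of \eqref{eq:duhamel} tends to $\theta^2\Gamma(\theta)^4\Gamma(4\theta)/(2\Gamma(2\theta)^4)=2\theta\Psi(\theta)$.
\end{proof}

\section{Asymptotic enumeration in the whole range}\label{sec:enum}

We need two classical facts, for which we refer to Pitman's survey \cite{P}. Let $S$ be a finite sum of independent Bernoulli variables, with variance $\varsigma^2$. First, the law of $S$ is log-concave, and each of its modes is within distance $1$ of $\E S$. Second, if $\varsigma>0$ and $\varphi$ is the standard normal density, then
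\begin{equation}\label{eq:llt}
\sup_j\big|\varsigma\,\P(S=j)-\varphi\big((j-\E S)/\varsigma\big)\big|\le C/\varsigma
\end{equation}
for an absolute constant $C$. Together with Chebyshev's inequality, this implies
\begin{equation}\label{eq:max}
\frac\delta{1+\varsigma}\le\max_j\P(S=j)\le\frac C{1+\varsigma}.
\end{equation}

Let $L=N-3$, so that $|\asq(n,k)|=2[\theta^{n-2}]Z_{L+1}$. As $Q_2=4\theta^2$, equation \eqref{eq:duhamel} can also be written as
\begin{equation}\label{eq:smalltheta}
Z_{L+1}=2\theta(4\theta)_L+20\theta^3\frac{(4\theta)_L}{(4\theta)_2}+u\sum_{m=3}^LQ_m\frac{(4\theta)_L}{(4\theta)_m}.
\end{equation}
By Lemma~\ref{lem:small}, $\theta^3$ divides $Q_m$ for $m\ge3$. Hence $|\asq(4,k)|=16\,k!$ for $k\geq1$. This is Theorem~\ref{thm:main} for $n=4$, where $\rho=0$.

From now on $n\ge5$, and $r_m$, $v_i$, $V_m$ are evaluated at $\theta=\rho$. Let $\xi_0,\dots,\xi_{L-1}$ be independent Bernoulli variables with $\P(\xi_i=1)=4\rho/(4\rho+i)$. Set
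\[
S_m=\xi_m+\dots+\xi_{L-1},\qquad V=V_L,\qquad \omega=\P(S_0=n-3)=\st L{n-3}\frac{(4\rho)^{n-3}}{(4\rho)_L}.
\]
The variance of $S_m$ is $V-V_m$. The choice of $\rho$ means that $\P(S_0=n-4)=\omega$. By log-concavity $n-3$ is a mode of $S_0$, so
\begin{equation}\label{eq:mean}
\Big|\sum_{i<L}\frac{4\rho}{4\rho+i}-(n-3)\Big|=\Big|\sum_{i<L}\frac i{4\rho+i}-k\Big|\le1 .
\end{equation}
Since $1+\sqrt V\le(1+\sqrt{V_m})(1+\sqrt{V-V_m})$, the bounds \eqref{eq:max} give
\begin{equation}\label{eq:anti}
\max_j\P(S_m=j)\le C\big(1+\sqrt{V_m}\big)\,\omega\qquad(0\le m\le L).
\end{equation}
Extracting the coefficient of $\theta^{n-2}$ in \eqref{eq:duhamel}, after multiplying by $(4\theta)_L$, yields
\begin{equation}\label{eq:Sigma}
\Sigma:=\frac{\rho^{n-2}|\asq(n,k)|}{2(4\rho)_L}=3\rho\omega+\sum_{m=2}^L\sum_j\frac{\rho^j\,[\theta^j](uQ_m)}{(4\rho)_m}\,\P(S_m=n-2-j).
\end{equation}
By \eqref{eq:anti}, the absolute value of the $m$-th term is at most $C(1+\rho)r_m(1+\sqrt{V_m})\,\omega$.

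\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that
\begin{equation}\label{eq:goal}
\Sigma\sim2\rho\Psi(\rho)\gamma_k\,\omega .
\end{equation}
It suffices to do so along sequences for which $\rho$ has a limit in $[0,\infty]$ and $k$ is either constant or tends to infinity.

\smallskip\emph{Case 1: $\rho$ is bounded.} By \eqref{eq:mean}, $n=O(\log N)$, so $\gamma_k\to1$. We have $V_m\le C\log m$ for $m\geq2$. By Lemma~\ref{lem:small}, the $m$-th term of \eqref{eq:Sigma} is $O(\rho^2m^{-3/2}\omega)$ for $m\ge3$.

If $\rho\to0$, then \eqref{eq:smalltheta} and \eqref{eq:anti} give $\Sigma=2\rho\omega+O(\rho^2\omega)$, which is \eqref{eq:goal}.

If $\rho\to\rho_0>0$, then $V\to\infty$. By \eqref{eq:llt} and \eqref{eq:mean}, $\P(S_m=n-2-j)\sim\omega$ for fixed $m$ and $j$. Dominated convergence and Lemma~\ref{lem:sum} give $\Sigma/\omega\to2\rho_0\Psi(\rho_0)$.

\smallskip\emph{Case 2: $\rho\to\infty$.} The right side of \eqref{eq:goal} is now asymptotic to $\rho\sqrt{2\pi\rho}\,\gamma_k\omega$. Lemma~\ref{lem:large} gives
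\begin{equation}\label{eq:dom}
r_m\big(1+\sqrt{V_m}\big)^2\le\frac C{1+m^2/\rho},
\end{equation}
and the sum of this bound over $m$ is $O(\sqrt\rho)$.

We first show that only the leading term of $Q_m$ matters. Write $r_m=r_m^\circ+r_m'$, where
\[
r_m^\circ=(1-2\beta_m)\frac{(4\rho)^m}{(4\rho)_m}\ge(1-2\beta_m)e^{-m^2/(8\rho)}
\]
comes from the leading term, and $r'_m\ge0$ comes from the other terms. The displayed inequality gives $\sum_{m\geq2} r^\circ_m\ge(1+o(1))\sqrt{2\pi\rho}$, while Lemma~\ref{lem:sum} gives $\sum_{m\geq2} r_m\sim\sqrt{2\pi\rho}$. Therefore $\sum r'_m=o(\sqrt\rho)$. By Cauchy--Schwarz and \eqref{eq:dom}, also $\sum r'_m(1+\sqrt{V_m})=o(\sqrt\rho)$. In \eqref{eq:Sigma}, the term $3\rho\omega$ and the effect of replacing $u$ by $\theta$ are both $O(\rho\omega)$. Hence
\[
\Sigma=\rho\sum_{m=2}^Lr_m^\circ\,\P(S_m=n-3-m)+o(\rho^{3/2}\omega).
\]
It remains to prove that
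\begin{equation}\label{eq:last}
\sum_{m=2}^Lr_m^\circ\,\P(S_m=n-3-m)\sim\sqrt{2\pi\rho}\;\gamma_k\,\omega .
\end{equation}

Suppose first that $k\to\infty$. By \eqref{eq:mean}, $k-1\le L^2/(8\rho)$, so $\sqrt\rho=o(L)$. Also $V\to\infty$: if $4\rho\ge L$ then $V\ge(k-1)/2$, and otherwise $V\ge\delta\rho$. Fix $A>0$ and let $m\le A\sqrt\rho$. Both $V_m$ and $m-\E[\xi_0+\dots+\xi_{m-1}]$ are at most $A^2/8$. So \eqref{eq:llt} and \eqref{eq:mean} give $\P(S_m=n-3-m)\sim\omega$, uniformly in these $m$. In the same range, $r_m^\circ\sim(1-2\beta_m)e^{-m^2/(8\rho)}$. By \eqref{eq:anti} and \eqref{eq:dom}, the terms with $m>A\sqrt\rho$ contribute $O(\omega\sqrt\rho/A)$. Letting $A\to\infty$ proves \eqref{eq:last}.

Suppose now that $k$ is constant, and let $e_k$ be the elementary symmetric polynomial of degree $k$. Then $\st L{n-3}=e_k(0,\dots,L-1)\sim(L^2/2)^k/k!$, and so $\rho\sim L^2/(8(k+1))$. The event $\{S_m=n-3-m\}$ says that exactly $k$ of $\xi_m,\dots,\xi_{L-1}$ vanish. Hence
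\[
\frac{r_m^\circ\,\P(S_m=n-3-m)}\omega=(1-2\beta_m)\frac{e_k(m,\dots,L-1)}{e_k(0,\dots,L-1)}.
\]
This lies in $[0,1]$ and tends to $(1-t^2)^k$ when $m/L\to t\in(0,1)$. Its sum over $m$ is therefore asymptotic to
\[
L\int_0^1(1-t^2)^k\,dt=\frac{L\sqrt\pi\,k!}{2\Gamma(k+3/2)}\sim\sqrt{2\pi\rho}\;\gamma_k . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
By \eqref{eq:mean} we have $\rho\to\infty$. As shown above, $V\to\infty$, so $\omega\sim(2\pi V)^{-1/2}$. Theorem~\ref{thm:main} becomes
\begin{equation}\label{eq:saddle}
|\asq(n,k)|\sim4^{n-2}\sqrt{\frac{t}{16V(t)}}\;(t)_L\,t^{3-n}\qquad\text{at }t=4\rho,
\end{equation}
where $V(t)=\sum_{i<L}ti/(t+i)^2$. Consider $\log((t)_Lt^{3-n})$ as a function of $\log t$. Its first derivative is $O(1)$ at $t=4\rho$, by \eqref{eq:mean}, and at $t=sN$, by comparison with an integral. Its second derivative is $V(t)$, and $\log V(t)$ is $1$-Lipschitz in $\log t$. Hence $\log(4\rho/(sN))=O(1/V)$, and we may take $t=sN$ in \eqref{eq:saddle}. Now $V(sN)=vN+O(1)$, and Stirling's formula gives
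\[
(sN)_L\sim\frac{\sqrt{s/(1+s)}}{(1+s)^3N^3}\,(1+s)^Ne^n\Big(\frac Ne\Big)^N .
\]
The first assertion follows.

If $k=o(n)$ and $k\to\infty$, then $1/s=2k/N+\frac83(k/N)^2+O(k^3/N^3)$ and $v\sim k/N$. The first assertion then reads
\[
|\asq(n,k)|=\frac{N4^n}{64\sqrt2\,k}\Big(\frac{eN^2}{2k}\Big)^k\exp\Big(-\frac{2k^2}{3N}+O(k^3/N^2)+o(1)\Big).
\]
Since $N^{2k}=n^{2k}\exp(2k^2/n+O(k^3/n^2))$, Stirling's formula gives the second assertion. For constant $k$, inserting the asymptotics of $\st L{n-3}$ and $\rho$ into Theorem~\ref{thm:main} gives \eqref{eq:bds}.
\end{proof}

\section{The permuton limit in the whole range}\label{sec:permuton}

For two permutons, let $d(\mu,\mu')$ be the supremum distance between their distribution functions. It metrizes weak convergence, because these functions are $1$-Lipschitz in each variable. We use the concentration inequalities of Azuma and Hoeffding, including Hoeffding's inequality for sampling without replacement \cite{H}.

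\subsection{The limiting permutons}\label{sec:nu}

For $x\le1/2$ one checks that $x+y-1\le H_\lambda(x,y)\le y$. In this range the right side of \eqref{eq:nu} is therefore
\[
F(x,y)=\min\{x,\max\{0,H_\lambda(x,y)\}\}.
\]
For $0<x<1/2$ put $\ell(x)=(1-\lambda)(1/2-x)/(2\lambda x+1-\lambda)$. The derivative $\partial_xF$ equals $0$ for $y<\ell(x)$, equals $\lambda y+(1-\lambda)/2$ for $\ell(x)<y<1-\ell(x)$, and equals $1$ for $y>1-\ell(x)$. It is the distribution function of a law with density $\lambda$ between $\ell(x)$ and $1-\ell(x)$, and with an atom of mass
\[
\frac{1-\lambda}{2(2\lambda x+1-\lambda)}
\]
at each of these two points.

Take $x$ uniform, use this as the conditional law of $y$, and extend by the symmetry $x\mapsto1-x$. The result is a permuton, since $F(1/2,y)=y/2$. It satisfies \eqref{eq:nu} everywhere, since $H_\lambda(1-x,y)=y-H_\lambda(x,y)$. For $\lambda=1/(1+s)$, the curve $y=\ell(x)$ is the hyperbola $(2x+s)(2y+s)=s(1+s)$, and the four arcs have total mass $s\log(1+1/s)$. This is the description given in the introduction.

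\subsection{Permuton convergence with few records}

\begin{proof}[Proof of Theorem~\ref{thm:permuton} for $\alpha=0$]
Start with $1,N$, continue with any arrangement of $3,\dots,k+2$, and end with $N-1,N-2,\dots,k+3,2$. This gives an element of $\asq(n,k)$, so $|\asq(n,k)|\ge k!$.

A permutation in $\asq(n,k)$ is determined by the set of positions of its records, the set of their values, their pattern, and the pattern $\tau$ of the internal points. The pattern of the records is a square permutation, and $|\asq(n,0)|\le C^n$. So there are at most $\binom Nn^2C^n=e^{o(N)}$ choices for the first three items.

Fix $\varepsilon>0$. As $n=o(N)$, the inequality $d(\mu_\sigma,\nu_1)>\varepsilon$ implies $d(\mu_\tau,\nu_1)>\varepsilon/2$ for large $N$. By Hoeffding's inequality and a union bound, at most $k!\,e^{-\delta k}$ patterns $\tau$ have this property. So the probability that $d(\mu_\sigma,\nu_1)>\varepsilon$ is at most $e^{o(N)-\delta k}\to0$.
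\end{proof}

\subsection{Permuton convergence with a positive proportion of records}

Assume now that $\alpha>0$ and $k\to\infty$. Take $\theta=\rho$ and $M=N-2$. By \eqref{eq:mean}, $4\theta/N\to s(\alpha)\in(0,\infty]$, so $\theta\ge\delta N$. We are thus in Case 2 of Section~\ref{sec:enum}, with $V\to\infty$ and $\sqrt\theta=o(N)$. Note also that $V\le N$. Lemmas~\ref{lem:large} and \ref{lem:sum} give
\begin{equation}\label{eq:mass}
Z_M/(4\theta)_L\sim2\theta\Psi(\theta)\sim\sqrt{2\pi}\,\theta^{3/2}.
\end{equation}

Let $\P_\theta$ be the law on permutations of size $N$ proportional to $\theta^{\rec(\sigma)}$. Conditioned on $\rec(\sigma)=n$, it is uniform on $\asq(n,k)$. By \eqref{eq:goal}, \eqref{eq:mass} and \eqref{eq:max},
\begin{equation}\label{eq:cond}
\P_\theta(\rec(\sigma)=n)=\frac{\Sigma}{Z_M/(4\theta)_L}\sim\omega\ge\delta V^{-1/2}.
\end{equation}
Call an event \emph{negligible} if its $\P_\theta$-probability is at most $Ce^{-\delta V}$ for some constants $C,\delta>0$. By \eqref{eq:cond}, it suffices to show that $\{d(\mu_\sigma,\nu_\lambda)>\varepsilon\}$ is negligible for every $\varepsilon>0$. Both $\P_\theta$ and $\nu_\lambda$ are invariant under reversal, so we condition on $1$ preceding $N$. Let $a,b,c$ be the lengths of the three blocks of Lemma~\ref{lem:cut}.

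The key observation is that Lemma~\ref{lem:pascal} describes $(a,b,c)$ as a P\'olya urn started at a random early time.

\begin{lemma}\label{lem:urn}
For every $\eta>0$, the event $\{|a-N/2|+|c-N/2|>\eta N\}$ is negligible.
\end{lemma}

\begin{proof}
The law of $(a,b,c)$ is proportional to $w(a,b,c)=p_ap_cK(a,b,c)$. Consider the following Markov chain on triples. At \emph{level} $m=a+b+c\ge1$, it increases $a$, $b$ or $c$ by one, with respective weights
\[
a+2\theta-1-u\one_{a=0},\qquad b+1+u\one_{a=0}+u\one_{c=0},\qquad c+2\theta-1-u\one_{c=0}.
\]
These are positive and add up to $m+4\theta-1$.

Multiply Lemma~\ref{lem:pascal}, at level $m+1$, by $p_ap_c$. Its last sum becomes $u\sum_{i+j=b-1}w(a,i,0)w(0,j,c)$. The terms with $(a,i)=(0,0)$ or $(j,c)=(0,0)$ give the two indicators in the weight of $b$. The other terms are nonnegative, and their total over the level is $uQ_m$. By \eqref{eq:p}, the measure $w$ at level $m+1$ is therefore $m+4\theta-1$ times the image of $w$ at level $m$ under one step of the chain, plus a nonnegative measure of mass $uQ_m$.

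Consequently, the law of $(a,b,c)$ at level $M$ is that of the chain started from a random state. The starting level is $1$ or $m+1$, with $2\le m\le L$, with probabilities proportional to $3\theta$ and $ur_m$ respectively.

We may assume that $\eta<1/4$. Since $\theta\ge\delta N$, the quantity $v_i$ is of order $i/\theta$ for $i\le N$. Hence $V_m\ge\delta\eta^2V$ for $m\ge\eta N-1$ and $N$ large. By Lemma~\ref{lem:large} and \eqref{eq:mass}, the starting level exceeds $\eta N$ with probability at most
\[
C\theta^{-1/2}\sum_{m\ge\eta N-1}e^{-V_m/128}\le Ce^{-\delta\eta^2V}.
\]

Suppose that it does not. While $a=0$, each step increases $a$ with probability $\theta/(m+4\theta-1)\ge\delta$. So $a\ge1$ at level $m_1=\lceil2\eta N\rceil$, except with probability $Ce^{-\delta\eta N}$. From then on,
\[
\frac{a+2\theta-1}{m+4\theta-1}-\frac12=\frac{a-(m+1)/2}{m+4\theta-1}
\]
is a martingale with increments at most $1/(4\theta)$. At level $m_1$ its absolute value is at most $m_1/(4\theta)$. By Azuma's inequality, it moves by more than $\eta N/(4\theta)$ with probability at most $2e^{-\eta^2N/2}$. As $M+4\theta\le C\theta$, we get $|a-N/2|\le C\eta N$ outside a negligible event, with $C$ independent of $\eta$. The same holds for $c$, and $\eta$ is arbitrary.
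\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:permuton} for $\alpha>0$]
Fix $\varepsilon>0$, and let $\eta\in(0,\varepsilon)$ be small in terms of $\varepsilon$. Constants in $O(\cdot)$ below do not depend on $\varepsilon$ or $\eta$. By Lemma~\ref{lem:urn}, we may condition on a triple $(a,b,c)$ with $|a-N/2|+|c-N/2|\le\eta N$, so that $b\le\eta N$. The shuffle and the patterns of the two outer blocks are then independent, with the weights described in Section~\ref{sec:gf}.

\smallskip\emph{The outer blocks interleave evenly.} List the values of the two outer blocks in increasing order, and record the block of each. This gives a binary word with $a$ letters of one kind and $c$ of the other. The shuffles that give a prescribed word have total weight at least $\theta^b$: put the $b$ largest values in the middle block, in increasing order. Their total weight is at most $\binom MbX_b$, because $\theta\ge1$ and an entry counted by $\md$ is a left-to-right maximum or a right-to-left minimum of the middle block itself.

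By Lemma~\ref{lem:large}, $X_b\le(C\theta)^b$. So the law of the word is at most $\binom MbC^b$ times the uniform law, and this factor is at most $e^{\varepsilon^2N}$ if $\eta$ is small. For a uniform word, the number of left letters in a given prefix deviates from its mean by more than $\varepsilon N$ with probability at most $2e^{-2\varepsilon^2N}$. Hence, outside a negligible event,
\begin{equation}\label{eq:interleave}
\text{the entry of rank $R$ in either outer block has value $2R+O(\varepsilon N)$ in $\sigma$, for all $R$.}
\end{equation}

\smallskip\emph{The pattern of the left block.} Fix $1\le j\le i\le a$, and follow the $j$-th smallest of the first $i$ entries. Let $R_t$ be its rank among the first $t$ entries, for $i\le t\le a$, so that $R_i=j$. The relative ranks of the successive entries are independent, with the weights that define $p_a$. Thus $R_{t+1}=R_t+1$ with conditional probability $(R_t-1+\theta)/(t-1+2\theta)$, and $R_{t+1}=R_t$ otherwise. It follows that
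\[
\frac{R_t-(t+1)/2}{t-1+2\theta}
\]
is a martingale with increments at most $1/(2\theta)$. By Azuma's inequality and a union bound over $i$ and $j$, outside a negligible event,
\[
R_a-\frac a2=\Big(j-\frac i2\Big)\frac{a-1+2\theta}{i-1+2\theta}+O(\varepsilon N)\qquad\text{for all }i,j.
\]
Put $x=i/N$. Since $4\theta/N\to s(\alpha)>0$, the last fraction is $1/(2\lambda x+1-\lambda)+O(\varepsilon)$ for large $N$. By \eqref{eq:interleave}, the value $Ny_j$ of this entry satisfies
\[
\frac jN=\frac x2+\Big(y_j-\frac12\Big)\Big(\lambda x+\frac{1-\lambda}2\Big)+O(\varepsilon)=H_\lambda(x,y_j)+O(\varepsilon).
\]

\smallskip\emph{Conclusion.} Let $y\in[0,1]$, and let $J$ be the number of $t\le i$ with $\sigma(t)\le Ny$. The function $H_\lambda(x,\cdot)$ is increasing. If $J\ge1$ then $y_J\le y$, so $J/N\le H_\lambda(x,y)+O(\varepsilon)$. If $J<i$ then $y_{J+1}>y$, so $J/N\ge H_\lambda(x,y)-O(\varepsilon)$. Since $0\le J/N\le x$, we obtain
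\[
\mu_\sigma([0,x]\times[0,y])=F(x,y)+O(\varepsilon),
\]
uniformly for $x\le a/N$, and hence for $x\le1/2$. The same argument for the right block gives the same estimate for $\mu_\sigma([1-x,1]\times[0,y])$. Therefore $d(\mu_\sigma,\nu_\lambda)=O(\varepsilon)$ outside a negligible event. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
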